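\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\sol}[1]{[\![#1]\!]_{\mathrm{sol}}}
\newcommand{\rhs}[1]{[\![#1]\!]_{\mathrm{rhs}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp stability of receding traveling waves]{Sharp stability and instability of receding traveling waves for the thin-film equation}
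\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The thin-film equation $h_t+(hh_{yyy})_y=0$ with zero contact angle has the receding traveling waves $H=\frac V6x^3+\nu x^2$, where $x=y-Vt\ge0$. Gnann, Ibrahim, and Masmoudi proved their stability for $V,\nu>0$ under perturbations that are small in a weighted norm with eight derivatives and grow more slowly than $x^{1/2}$. They asked about uniformity as $V\searrow0$ and about the case $\nu=0$.

\medskip

We determine the range of stability. Our data are only assumed to be pointwise close to $H$, with a perturbation of order $x^\gamma$ at infinity, $0<\gamma\le3$. For $V,\nu>0$ the wave is stable if and only if $\gamma\le1$. We obtain the optimal rate of convergence for $\gamma<1$ and the optimal order of the time of stability for $\gamma>1$, uniformly down to $V=0$. In particular, the waves are unstable under small Lipschitz perturbations. For $\nu=0$ the problem is ill-posed near the wave: arbitrarily small smooth perturbations admit no classical solution that stays comparable to a wave, on any time interval.
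\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and statement of results}

\subsection{The free boundary problem}
We study
\begin{subequations}\label{tfe}
\begin{align}
h_t+(hh_{yyy})_y&=0&&\text{for } t>0,\ y>Y_0(t),\\
h=h_y=0,\qquad h_{yyy}&=\dot Y_0&&\text{for } t>0,\ y=Y_0(t).
\end{align}
\end{subequations}
Here $h$ is the thickness of a viscous film in a Hele-Shaw cell, in lubrication approximation, and $Y_0$ is the contact line. The boundary conditions say that the contact angle vanishes and that the contact line moves with the fluid. We extend $h$ by zero to $y<Y_0$.

\subsection{Traveling waves and earlier stability results}
For $V,\nu\ge0$, not both zero, problem \eqref{tfe} is solved by $H_{V,\nu}(y-Vt)$, where
\[
H_{V,\nu}(x)=\tfrac V6x^3+\nu x^2\qquad\text{for }x\ge0 .
\]
The stationary case $V=0$ was treated in weighted Sobolev spaces in \cite{GKO,BGKO}. John \cite{J} then proved stability, in any dimension, when $\sqrt h$ is perturbed by a small Lipschitz function. For spreading self-similar solutions see \cite{G,S,GI}, and for advancing waves with other mobilities see \cite{GW}.

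The receding case $V,\nu>0$ is due to Gnann, Ibrahim, and Masmoudi \cite[Theorem~1.1]{GIM}, and we are not aware of a later improvement. Their norm contains eight derivatives and forces the perturbation to be $O(y^\delta)$ at infinity for some $\delta<\frac12$. They prove convergence to the wave, without a pointwise rate. Their smallness condition degenerates as $V\searrow0$, and they leave open whether the problem is well-posed around the cubic wave $\nu=0$ \cite[Remark~1.2]{GIM}.

In view of John's theorem one might expect stability under all small Lipschitz perturbations. This turns out to be false, for the following heuristic reason. Up to translation and an additive constant, the waves of speed $V>0$ are the cubic polynomials $Q$ with $Q'''=V$ and $\min Q'\le0$; indeed, $\min H_{V,\nu}'=-2\nu^2/V$. At a large time $t$ the contact line feels the initial datum at distance about $Vt$. Adding $\mu y$ to the datum there changes $\min Q'$ by $\mu$, and for $\mu>2\nu^2/V$ no wave fits. So linear growth should be critical.

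That the contact line of a thin film reacts sensitively to the shape of the data is known in other regimes, from the formal analysis in \cite{BKL} and from Fischer's results on instantaneous forward motion \cite{F}.

\subsection{Perturbations of traveling waves and the nonlinear equation}
If $\nu>0$, we replace $h$ by $h/\nu$ and $t$ by $\nu t$. The wave then becomes
\[
H=x^2b,\qquad b(x):=1+\kappa x,\qquad \kappa:=\frac{V}{6\nu}\ge0,
\]
with speed $6\kappa$. We keep $\kappa$ in order to display the uniformity of our estimates.

As in \cite{MMT,GI}, we use mass-Lagrangian coordinates. With $M(x):=\int_0^xH$, define $Y(t,x)$ by $\int_{-\infty}^{Y}h\dd y=M(x)$ and $Y(t,0)=Y_0(t)$. Then
\begin{equation}\label{lag}
h(t,Y)=H/Y_x,\qquad HY_t=\partial_x\big[(hh_{yy}-\tfrac12h_y^2)(t,Y)\big].
\end{equation}
The second equation says $Y_t=h_{yyy}$. Conversely, a solution of \eqref{lag} which is smooth up to $x=0$, with $Y_x$ bounded between positive constants, defines a solution of \eqref{tfe}.

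Let $\rho:=1/Y_x$. Since $\partial_y=\rho\partial_x$ and $HH''-\frac12(H')^2=6\kappa M$, we have
\[
hh_{yy}-\tfrac12h_y^2=6\kappa M\rho^4+(H^2\rho^3\rho_x)_x-\tfrac52H^2\rho^2\rho_x^2 .
\]
Write $Y=x+6\kappa t+v$, $w:=v_x$, and $\theta:=\frac14(1-\rho^4)$. Then \eqref{lag} becomes
\begin{equation}\label{eqv}
Hv_t+\partial_x\big[(H^2\theta_x)_x+24\kappa M\theta-Hp(\theta)\big]=0,\qquad p(\theta):=-\frac52\frac{H\theta_x^2}{1-4\theta}.
\end{equation}
We have $w=\theta+g(\theta)$ with $g(\theta):=(1-4\theta)^{-1/4}-1-\theta=O(\theta^2)$. Dividing by $H$ and differentiating, we find
\begin{equation}\label{eqth}
\partial_t\big(\theta+g(\theta)\big)+\cA\theta=\cB p(\theta),
\end{equation}
where $\cA\theta:=\partial_xH^{-1}\partial_x[(H^2\theta_x)_x+24\kappa M\theta]$ and $\cB p:=\partial_xH^{-1}\partial_x(Hp)$. Since $H$ is a cubic polynomial, expanding both sides gives
\begin{equation}\label{factor}
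H^{-1}\partial_x\big[(H^2v_{xx})_x+24\kappa Mv_x\big]=\partial_x^4(Hv).
\end{equation}
In terms of $m=Hv$, the linearized equation is therefore $m_t+Hm_{xxxx}=0$.

\subsection{Outline and statement of results}
Fix $0\le\beta<1$. We call $\sigma:[1,\infty)\to(0,\infty)$ \emph{admissible} if
\begin{equation}\label{adm}
(r'/r)^{-\beta}\le\sigma(r')/\sigma(r)\le(r'/r)^2\qquad\text{for }1\le r\le r',
\end{equation}
and we set
\[
\omega_t(x):=b(x)^{-2}\sigma\big(b(x)+\kappa^2t\big),\qquad d_t:=t^{-1/4}+\kappa^{1/2}.
\]

\begin{theorem}[Stability]\label{th:stab}
There are $\eps,C>0$, depending only on $\beta$, and a universal constant $c_0\in[C\eps,\frac12]$ with the following property. Let $\kappa\ge0$ and $T\in(0,\infty]$, and let $\sigma$ be admissible with $\sigma(1+\kappa^2t)\le\eps$ for $0\le t<T$. Let $Y^{(0)}$ be Lipschitz on $[0,\infty)$, and suppose that $w^{(0)}:=Y^{(0)}_x-1$ satisfies $|w^{(0)}|\le\omega_0$ almost everywhere.

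Then \eqref{lag} has a solution $Y\in C^0([0,T)\times[0,\infty))\cap C^\infty((0,T)\times[0,\infty))$ with $Y(0,\cdot)=Y^{(0)}$ and
\begin{equation}\label{mainest}
|w|+d_t^{-1}H^{1/4}|w_x|+t|w_t|\le C\omega_t,\qquad
|\dot Y_0-6\kappa|\le C\,\frac{\sigma(1+\kappa^2t)}{\sqrt t+\kappa t}.
\end{equation}
It is the only solution of this regularity with $|w|+d_t^{-1}H^{1/4}|w_x|\le c_0$.
\end{theorem}

For power weights this has the following consequences for the film height. Let
\[
\Delta(t):=\sup_{y>Y_0(t)}\Big|\frac{h(t,y)}{H(y-Y_0(t))}-1\Big| .
\]

\begin{corollary}\label{cor}
Let $0<\gamma\le3$ and $|w^{(0)}|\le\eta\,b^{\gamma-3}$, where $0<\eta\le\eps=\eps(\gamma)$. Up to a constant factor in $\eta$, this holds for every measurable $h^{(0)}$ which vanishes for $y<0$ and satisfies $|h^{(0)}/H-1|\le\eta\,b^{\gamma-3}$ for $y>0$.
\begin{enumerate}[(a)]
\item The solution exists as long as $\eta(1+\kappa^2t)^{\gamma-1}\le\eps$, and
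\begin{equation}\label{rate}
\Delta(t)\lesssim_\gamma\eta\,(1+\kappa^2t)^{\gamma-1}.
\end{equation}
In particular, it is global if $\gamma\le1$ or $\kappa=0$.
\item Let $\gamma\le1$, $\kappa>0$, and $a_\infty:=\lim_{x\to\infty}(Y^{(0)}-x)$. Then $\kappa|Y_0(t)-6\kappa t-a_\infty|$ obeys the bound in \eqref{rate} as well. If $\gamma=1$ and $w^{(0)}=o(x^{-2})$ at infinity, both quantities tend to zero as $t\to\infty$.
\item For $\kappa>0$ the exponent in \eqref{rate} cannot be lowered.
\end{enumerate}
\end{corollary}

For the instability results we normalize $V=6$, which is no restriction when $V>0$.

\begin{definition}\label{def}
A \emph{classical solution on $[0,T]$} is a solution of \eqref{tfe} with $Y_0\in C^0([0,T])\cap C^1((0,T])$ such that $h$ is positive and smooth for $t>0$, $y>Y_0(t)$, and the following holds. The functions $h,h_y$ are continuous and polynomially bounded on $\{0\le t\le T,\ y\ge Y_0(t)\}$, and so are $h_{yy},h_{yyy}$ on $\{\tau\le t\le T,\ y\ge Y_0(t)\}$ for each $\tau>0$.

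The solution \emph{stays near the waves} if for each $t\in[0,T]$ there is $\nu(t)\ge0$ with
\begin{equation}\label{near}
\tfrac12\le\frac{h(t,y)}{H_{6,\nu(t)}(y-Y_0(t))}\le2\qquad\text{for all }y>Y_0(t).
\end{equation}
\end{definition}

\begin{theorem}[Instability]\label{th:inst}
In each of the following cases, no classical solution on $[0,T]$ with initial datum $h^{(0)}$ stays near the waves.
\begin{enumerate}[(a)]
\item $h^{(0)}$ is any $C^1$ datum with $h^{(0)}_y-Q'\to0$ as $y\to\infty$, where $Q$ is a cubic polynomial with $Q'''=6$ and $\min Q'>0$, and $T$ is large depending on $h^{(0)}$.
\item $h^{(0)}=y^3+y^2+y\chi(y/L)$ for $y\ge0$, with a certain fixed $\chi\in C_c^\infty((0,\infty);[0,1])$, where $L$ is large and $T=L$.
\item $h^{(0)}=y^3+\phi$ for $y\ge0$, and $T>0$ is arbitrary. Here $\phi\in C^\infty(\R)$ is a certain nonnegative function supported in $[0,1]$, which can be chosen with $\|\phi\|_{C^k}+\sup\phi/y^3$ as small as we like, for any given $k$.
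\end{enumerate}
\end{theorem}

\begin{remark}\label{rem}
\begin{enumerate}[(a)]
\item The data in Theorem~\ref{th:inst}(b) satisfy the hypothesis of Corollary~\ref{cor} with $\kappa=1$ and $\eta\sim L^{1-\gamma}$. For $\gamma>1$ this tends to zero, and the solution of Theorem~\ref{th:stab} is classical by Lemma~\ref{lem:smooth}. Hence the wave is unstable for every $\gamma>1$, even if translations and changes of $\nu$ are allowed, and the time $\eta^{-1/(\gamma-1)}$ has the optimal order. As $L\to\infty$, the derivative of $\sqrt{h^{(0)}}-\sqrt H$ also tends to zero uniformly, so the analogue of John's theorem fails.
\item The smallness condition of \cite{GIM}, with threshold $\eta$ and $\kappa=1$, implies $|Y_0(0)|\lesssim\eta$, $h^{(0)}=(1+O(\eta))H(\cdot-Y_0(0))$, and $|h^{(0)}-H|\lesssim\eta y^\delta$ for $y\ge2$. The first two properties give $w^{(0)}=O(\eta)$. The computation in \S\ref{sec:cor} then gives $|w^{(0)}|\lesssim\eta b^{\delta-3}$. So those data fall under the case $\gamma=\delta<\frac12$. We do not reproduce the Sobolev estimates of \cite{GIM} up to $t=0$.
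\item Our constants do not depend on $\kappa$, which answers the first question of \cite{GIM}. For $\kappa=0$ we only need $|h^{(0)}/y^2-1|\ll1$, which in one dimension weakens the hypothesis of \cite{J} by one derivative. Theorem~\ref{th:inst}(c) answers the second question in the negative, within the class of Definition~\ref{def}.
\item We do not describe the solution after \eqref{near} has failed. We expect that a thin layer of fluid is left behind, but do not prove this.
\end{enumerate}
\end{remark}

In \S\ref{sec:lin} we prove pointwise resolvent estimates and deduce maximal regularity in H\"older norms in time. The nonlinear problem is solved in \S\ref{sec:nonlin}. Theorem~\ref{th:inst} is proved in \S\ref{sec:inst}, which is independent of the other sections.

Several tools are borrowed. We use Davies's conjugation of an operator by a weight \cite{D}, the H\"older theory of analytic semigroups \cite[Chapter~4]{L}, and Angenent's parameter trick \cite{A}, as applied to rough data in \cite{KL,J}. The entropy $\int h^{2/3}$ used in \S\ref{sec:inst} belongs to the family found in \cite{BBD,BP}.

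\subsection{Notation}
We write $f\lesssim g$ for $f\le Cg$, and $f\sim g$ if also $g\lesssim f$. Unless stated otherwise, $C$ depends only on $\beta$ in \S\ref{sec:lin} and \S\ref{sec:nonlin}, and is universal in \S\ref{sec:inst}. From $b(x)/b(y)\le x/y$ for $y\le x$ we get
\begin{equation}\label{rule}
\int_0^xy^jb(y)^{-k}\dd y\lesssim_{j,k}x^{j+1}b(x)^{-k}\qquad\text{if }k\ge0\text{ and }j-k>-1.
\end{equation}

\section{Linear theory}\label{sec:lin}

\subsection{Definition of norms}
Let $\sigma$ be admissible; no smallness is needed in this section. By \eqref{adm}, $\omega_t$ is nonincreasing in $x$, and
\begin{equation}\label{omt}
\Big(\frac{t'}t\Big)^2\le\frac{\omega_{t'}}{\omega_t}\le\Big(\frac{1+\kappa^2t}{1+\kappa^2t'}\Big)^\beta\qquad\text{for }0\le t'\le t,\ t>0 .
\end{equation}
Put $q_s:=H^{1/2}(s^{-1/2}+\kappa/b)$. For functions $\theta$ and pairs $\Phi=(f,p)$ on $(0,\infty)$ define
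\[
\|\theta\|_{t,s}:=\sup_x\frac{|\theta|+d_s^{-1}H^{1/4}|\theta_x|}{\omega_t},\qquad
|\Phi|_{t,s}:=\operatorname*{ess\,sup}_x\frac{|f|+|p|/q_s}{\omega_t}.
\]
For $r\le s$ we have
\begin{equation}\label{mono}
\|\theta\|_{t,r}\le\|\theta\|_{t,s}\le(s/r)^{1/4}\|\theta\|_{t,r},\qquad|\Phi|_{t,r}\le|\Phi|_{t,s}.
\end{equation}
For time-dependent functions we use the following norms, with suprema over $0<t<T$ and $0<s\le t/2$:
\begin{align*}
\sol{\theta}&:=\sup\|\theta(t)\|_{t,t}+\sup\,(t/s)^{1/2}\|\theta(t)-\theta(t-s)\|_{t,s},\\
\rhs{\Phi}&:=\sup|\Phi(t)|_{t,t}+\sup\,(t/s)^{1/2}|\Phi(t)-\Phi(t-s)|_{t,s}+\sup\frac1t\int_0^t|\Phi(t')|_{t,t}\dd t'.
\end{align*}
Functions may be complex-valued, and $\theta(t)$ is $C^1$ on $(0,\infty)$.

\subsection{The resolvent equation}
We want to solve $\lambda w+\cA w=\lambda f+\cB p$. By \eqref{factor} it suffices to put $w=(m/H)'$, where
\begin{equation}\label{res}
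\lambda m/H+m''''=F+H^{-1}(Hp)',\qquad F'=\lambda f .
\end{equation}
Let $\cV$ be the completion of $C_c^\infty((0,\infty))$ under $\|n\|_\cV^2:=\int|n''|^2+|\lambda||n|^2/H$. Its elements satisfy $n(0)=n'(0)=0$. We seek $m$ with $(1+x^2)^{-N}m\in\cV$, where $N$ is a large universal number.

\begin{proposition}\label{prop:res}
Let $|\arg\lambda|<\frac{5\pi}6$ and $s:=1/|\lambda|$. Suppose $|f|\le\omega_0$ and $|p|\le\omega_sq_s$. Then \eqref{res} has exactly one solution in this class. The function $w=:\cR_\lambda(f,p)$ does not depend on the choice of $F$, is holomorphic in $\lambda$, and satisfies $\|w\|_{s,s}\lesssim1$.
\end{proposition}

\begin{proof}
Define $\ell$ by $sH(\ell)=\ell^4$, and put $b_\ell:=b(\ell)$. Then
\[
\ell^2=sb_\ell,\qquad \ell\sim\sqrt s+\kappa s,\qquad b_\ell\sim1+\kappa^2s .
\]
The local length scale is $R(x):=\min\{x,(sH(x))^{1/4}\}$. It equals $x$ for $x\le\ell$ and $(sH)^{1/4}$ for $x\ge\ell$. Hardy's inequality on $(0,\ell)$, and interpolation on consecutive intervals of length $R$ in $(\ell,\infty)$, give
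\begin{equation}\label{hardy}
\int R^{-2}|n'|^2+R^{-4}|n|^2\lesssim\|n\|_\cV^2 .
\end{equation}
Fix $x_0\ge\ell$, and put $R_0:=R(x_0)$ and $\xi(x):=1+|x-x_0|/R_0$. We have $R_0\le x_0$, $H\le H(x_0)\xi^3$, and $(x_0/R_0)^4\ge x_0/\ell$. Therefore
\begin{equation}\label{geom}
R\le R_0\xi^{3/4}\quad\text{on }(0,\infty),\qquad x/x_0+x_0/x\lesssim\xi^4\quad\text{on }[\ell,\infty).
\end{equation}

\emph{Step 1: Coercivity.} Let $\psi:=(1+\eta^2(x-x_0)^2/R_0^2)^{-N}$ with $0<\eta<1$, and let $\varphi:=\psi'/\psi$. Since $R\le\eta^{1/4}(R_0/\eta+|x-x_0|)$ by \eqref{geom}, we have $R|\varphi|+R^2|\varphi'|\lesssim_N\eta^{1/4}$. Put $m=n/\psi$ and test the left-hand side of \eqref{res} with $\psi\bar n$. This gives
\[
\int\lambda\frac{|n|^2}H+\big(n''-2\varphi n'+(\varphi^2-\varphi')n\big)\overline{\big(n''+2\varphi n'+(\varphi^2+\varphi')n\big)} .
\]
By \eqref{hardy}, the modulus of this expression is $\gtrsim\|n\|_\cV^2$ if $\eta=\eta(N)$ is small. We fix such an $\eta$, so that $\psi\sim\xi^{-2N}$. The right-hand side of \eqref{res} contributes $\int\psi F\bar n-\psi p(\bar n'+(\varphi-H'/H)\bar n)$. Hence the Lax--Milgram theorem yields a unique solution, with
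\begin{equation}\label{LM}
\|\psi m\|_\cV^2\lesssim\int\big(sH|F|^2+R^2|p|^2\big)\psi^2,
\end{equation}
provided the integral is finite. This is shown in Step~2.

The class $\{\psi m\in\cV\}$ depends on neither $x_0$ nor $\lambda$, and the solution is holomorphic in $\lambda$. Adding a constant $c$ to $F$ adds $cH/\lambda$ to $m$ and does not change $w$. We may thus take $F=\lambda\int_{x_0}^xf$.

\emph{Step 2: The right-hand side.} Let $A:=H\omega_s/R$ and $A_0:=A(x_0)$. We claim that
\begin{equation}\label{L2}
\|\psi m\|_\cV^2\lesssim R_0A_0^2 .
\end{equation}
On $[\ell,\infty)$ we have $\omega_0\sim\omega_s$ and $q_s\sim R^2/s$. The functions $H,R,\omega_s$ change at most by a power of the ratio of their arguments. So \eqref{geom} gives, with a universal exponent $K$,
\begin{equation}\label{outer}
|F|\lesssim\xi^KA_0/R_0^2,\qquad|p|\lesssim\xi^KA_0/R_0\qquad\text{on }[\ell,\infty).
\end{equation}
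As $sH=R^4$ there, this region contributes $\lesssim R_0A_0^2$ to \eqref{LM} if $N$ is large.

On $(0,\ell)$ put $\Omega:=\sigma(b_\ell)$. Then $\omega_s\sim\Omega b^{-2}$, $\omega_0\le\Omega b^{-2}(b_\ell/b)^\beta$, and $A(\ell)\sim\ell\Omega/b_\ell$. Using $\int_x^\ell b^{-2}=(\ell-x)/(b(x)b_\ell)$, we find
\begin{equation}\label{inner}
|F-F(\ell)|\le\frac\Omega{\ell b}\Big(\frac{b_\ell}b\Big)^\beta,\qquad|p|\lesssim\Omega\,xb^{-3/2}\Big(s^{-1/2}+\frac\kappa b\Big).
\end{equation}
It follows that $sH|F-F(\ell)|^2\lesssim A(\ell)^2(x/\ell)^{1-2\beta}$ and $x|p|\lesssim A(\ell)$. The first bound is integrable because $\beta<1$. Moreover, $A(\ell)$ and $\ell^2|F(\ell)|$ are bounded by $A_0$ times a power of $\xi(\ell)$. Since $\psi\le\psi(\ell)$ on $(0,\ell)$ and $\ell\le R_0$, we obtain \eqref{L2} for $N$ large.

\emph{Step 3: Pointwise estimates for $x\ge\ell$.} On $I:=[x_0,x_0+R_0]$ we have
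\[
(m'''-p)'=F-\lambda m/H+pH'/H .
\]
By \eqref{L2} and \eqref{outer}, the right-hand side has $L^1(I)$ norm $\lesssim A_0/R_0$. Together with \eqref{L2}, this gives $|m^{(j)}|\lesssim A_0R_0^{2-j}$ on $I$ for $j\le2$. Thus $|w|+R|w'|\lesssim\omega_s$ at $x_0$. Since $H^{1/4}/R=s^{-1/4}$ and $x_0\ge\ell$ is arbitrary, the assertion holds on $[\ell,\infty)$.

\emph{Step 4: Pointwise estimates for $x\le\ell$.} Take $x_0=\ell$, so that $F(\ell)=0$. From \eqref{L2} we get $|m|\lesssim x^{3/2}\ell^{1/2}A(\ell)$, that is,
\begin{equation}\label{lam}
|\lambda m/H|\lesssim\Omega\,(\ell x)^{-1/2}b^{-1}.
\end{equation}
Let $W:=b^2w$ and $Z:=x^2m''-4xm'+6m$. Direct computation gives $W'=bx^{-4}Z$ and $Z''=x^2m''''$. Also, $x^2H^{-1}(Hp)'=(x^2p)'+\kappa x^2p/b$. Integrating \eqref{res} twice, we obtain
\[
Z(x)=\int_0^x(x-y)y^2\Big(F-\frac{\lambda m}H\Big)\dd y+b(x)\int_0^x\frac{y^2p}{b}\dd y .
\]
No affine term appears, because the integrals are $O(x^{7/2})$ and $Z/x^2\in L^2(0,\ell)$ by Hardy's inequality. We insert \eqref{inner} and \eqref{lam} and use \eqref{rule}. Since $(sb)^{-1/2}\le(\ell x)^{-1/2}$, the result is
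\begin{equation}\label{Wprime}
|W'|\lesssim\Omega\Big(\frac1\ell\Big(\frac{b_\ell}b\Big)^\beta+\frac1{\sqrt{\ell x}}+\frac\kappa{b^{3/2}}\Big).
\end{equation}
The bracket has bounded integral over $(0,\ell)$, and $|W(\ell)|\lesssim\Omega$ by Step~3. Hence $|W|\lesssim\Omega$.

Finally, we have $\ell^{-1}(b_\ell/b)^\beta\le\ell^{-1}+\kappa/b$, and on $(0,\ell)$
\[
H^{1/4}\ell^{-1}\le H^{1/4}(\ell x)^{-1/2}\le s^{-1/4},\qquad H^{1/4}\kappa/b\le\kappa^{1/2}.
\]
So $w'=b^{-2}(W'-2\kappa W/b)$ satisfies $H^{1/4}|w'|\lesssim\Omega b^{-2}d_s$.
\end{proof}

The shifted weight $\sigma(\cdot+\kappa^2t)$ is admissible too. Applying the proposition to it, we get
\begin{equation}\label{resinv}
\|\cR_\lambda\Phi\|_{t,s}\lesssim|\Phi|_{t,s}\qquad\text{for }s=1/|\lambda|\le t .
\end{equation}

\subsection{Parabolic maximal regularity}
Define
\[
J(r):=\frac1{2\pi i}\int_\Gamma e^{\lambda r}\cR_\lambda\frac{\mathrm d\lambda}\lambda .
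\]
Here $\Gamma$ consists of the rays $\arg\lambda=\pm\frac{3\pi}4$, $|\lambda|\ge1/r$, joined by an arc of radius $1/r$ through the positive axis. On $\Gamma$ the exponential absorbs all powers of $r|\lambda|$. So \eqref{omt}, \eqref{mono}, \eqref{resinv}, and Proposition~\ref{prop:res} give, for $j\le2$, $0<r\le t$, and $|w^{(0)}|\le\omega_0$,
\begin{equation}\label{kernel}
\|J^{(j)}(r)\Phi\|_{t,r}\lesssim r^{-j}|\Phi|_{t,r},\qquad\|J^{(j)}(t)(w^{(0)},0)\|_{t,t}\lesssim t^{-j}.
\end{equation}
The same bounds hold for $r\mapsto J(\zeta r)$, which is holomorphic in $\zeta$ for $|\zeta-1|<\frac14$.

\begin{proposition}\label{prop:mr}
Let $|w^{(0)}|\le\omega_0$ and $\Phi=(f,p)$ with $\rhs\Phi<\infty$. Define
\[
\theta_*(t):=J(t)(w^{(0)},0),\qquad U[\Phi](t):=\partial_t\int_0^tJ(t-t')\Phi(t')\dd t'.
\]
Then $\sol{\theta_*}\lesssim1$ and $\sol{U[\Phi]}\lesssim\rhs\Phi$, also with $J(\zeta\,\cdot)$ in place of $J$. For $\zeta=1$, the function $\theta:=\theta_*+U[\Phi]$ satisfies
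\begin{equation}\label{weak}
\theta(t)-f(t)-w^{(0)}=\int_0^t(\cB p-\cA\theta)\dd t'\qquad\text{in }\mathcal D'((0,\infty)).
\end{equation}
\end{proposition}

\begin{proof}
The bound on $\theta_*$ follows from \eqref{kernel}. Let $\rhs\Phi=1$ and $U=U[\Phi]$. Truncate the convolution at $t-t'\ge\tau$, differentiate, and let $\tau\searrow0$. This shows that for any $r_0\in(0,t]$
\begin{equation}\label{U}
U(t)=J(r_0)\Phi(t)+\int_0^{r_0}J'(r)\big(\Phi(t-r)-\Phi(t)\big)\dd r+\int_{r_0}^tJ'(r)\Phi(t-r)\dd r .
\end{equation}
For $r_0\le t/2$, the middle term has $\|\cdot\|_{t,r_0}$ norm
\begin{equation}\label{mid}
\lesssim\int_0^{r_0}(r_0/r)^{1/4}(r/t)^{1/2}\frac{\mathrm dr}r\lesssim(r_0/t)^{1/2}.
\end{equation}
Choose $r_0=t/2$ and bound the last term by the time average in $\rhs\Phi$. This gives $\|U(t)\|_{t,t}\lesssim1$, and also bounds the increments with $s\ge t/8$.

For $s\le t/8$, use \eqref{U} with $r_0=2s$ at time $t$, and with $r_0=s$ at time $t-s$. Up to the two middle terms, which are covered by \eqref{mid}, the difference $U(t)-U(t-s)$ equals
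\begin{multline*}
J(s)\big(\Phi(t)-\Phi(t-s)\big)+\big(J(t)-J(t-s)\big)\Phi(t)\\
+\int_{2s}^t\big(J'(r)-J'(r-s)\big)\big(\Phi(t-r)-\Phi(t)\big)\dd r .
\end{multline*}
Splitting the integral at $t/2$, we bound the $\|\cdot\|_{t,s}$ norm of this by a constant times
\[
(s/t)^{1/2}+s/t+\int_{2s}^{t/2}sr^{-2}(r/t)^{1/2}\dd r\lesssim(s/t)^{1/2}.
\]

For a fixed pair $\Phi=(f,p)$ we have $\cR_\lambda\Phi=f+\lambda^{-1}(\cB p-\cA\cR_\lambda\Phi)$. Integration over $\Gamma$ gives
\[
J(t)\Phi=f+t\,\cB p-\cA\int_0^tJ(r)\Phi\dd r .
\]
Apply this to $(w^{(0)},0)$. Then apply it to $\Phi(t')$, convolve in time, and differentiate. The sum of the two identities is \eqref{weak}.
\end{proof}

\section{Nonlinear theory}\label{sec:nonlin}

\subsection{The main nonlinear estimate}
Let $\Lambda:=\sup_{0\le t<T}\sigma(1+\kappa^2t)$ and $\Phi(\theta):=(-g(\theta),p(\theta))$.

\begin{proposition}\label{prop:non}
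If $\sol{\theta_1},\sol{\theta_2}\le K$ and $\Lambda K$ is sufficiently small, then
\[
\rhs{\Phi(\theta_1)-\Phi(\theta_2)}\lesssim\Lambda K\,\sol{\theta_1-\theta_2}.
\]
\end{proposition}

\begin{proof}
We first note that
\begin{equation}\label{key}
\omega_t\le\Lambda,\qquad\omega_tH^{1/2}d_s^2\lesssim\Lambda q_s\qquad\text{for }0<s,t<T .
\end{equation}
This is clear if $\kappa=0$. Otherwise let $B:=1+\kappa^2T\le\infty$. By \eqref{adm} we have $\sigma(r)\le\Lambda\max\{1,r/B\}^2$, so $\omega_t\lesssim\Lambda(b^{-2}+B^{-2})$. Now \eqref{key} follows from $\kappa B^{-2}\le s^{-1/2}$.

Expand $g$ and $p$ in powers of $\theta$; the coefficients grow at most geometrically. It then suffices to estimate the multilinear terms
\[
\big(\vartheta_1\cdots\vartheta_k,\,0\big)\qquad\text{and}\qquad\big(0,\,H\vartheta_{1,x}\vartheta_{2,x}\vartheta_3\cdots\vartheta_k\big),\qquad k\ge2,
\]
by $(C\Lambda)^{k-1}$ when all $\sol{\vartheta_j}\le1$.

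At time $t$ or $t-s$, each $\vartheta_j$ is $\lesssim\omega_t$ and each $H^{1/4}\vartheta_{j,x}$ is $\lesssim\omega_td_t\le\omega_td_s$. Their increments are bounded by $(s/t)^{1/2}\omega_t$ and $(s/t)^{1/2}\omega_td_s$, respectively. With \eqref{key}, this controls the first two parts of $\rhs\cdot$.

At a time $t'\le t$, by \eqref{omt} and \eqref{key}, the $|\cdot|_{t,t}$ norm of either term is at most
\[
(C\Lambda)^{k-1}\Big(\frac{d_{t'}}{d_t}\Big)^2\Big(\frac{1+\kappa^2t}{1+\kappa^2t'}\Big)^\beta .
\]
The product of the last two factors has bounded average over $t'\in(0,t)$. To see this, split at $t'=\kappa^{-2}$ and use $\beta<1$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:stab}}
\emph{Step 1: The fixed point.} Since $\Lambda\le\eps$, Propositions~\ref{prop:mr} and~\ref{prop:non} show that
\[
\cT[\theta]:=\theta_*+U[\Phi(\theta)]
\]
is a $\frac12$-contraction of the ball $\{\sol\theta\le K\}$, if $K=K(\beta)\ge5$ is large and $\eps$ is small. The fixed point is real and satisfies
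\begin{equation}\label{quad}
\sol{\theta-\theta_*}\lesssim\Lambda .
\end{equation}
By \eqref{weak}, it solves \eqref{eqth} in distributions. Moreover, $w=\theta+g(\theta)$ tends to $w^{(0)}$ in $\mathcal D'$ as $t\searrow0$.

\emph{Step 2: Regularity in time.} Replace $J$ by $J(\zeta\,\cdot)$, where $|\zeta-1|<\frac14$. The Picard iterates starting from zero are holomorphic in $\zeta$ and converge uniformly to a limit $\theta^\zeta$ in the same ball. For real $\zeta$ they are time dilations of the iterates for $\zeta=1$. Thus $\theta^\zeta(t)=\theta(\zeta t)$ whenever $t,\zeta t<T$. Cauchy's estimates yield $\|t^j\partial_t^j\theta\|_{t,t}\lesssim_j1$ for every $j$. This proves the first bound in \eqref{mainest}.

\emph{Step 3: Regularity in space.} Let $\Pi$ be the bracket in \eqref{eqv}. By \eqref{eqth},
\[
-H^{-1}\Pi_x=c(t)+\int_0^xw_t=:u
\]
for some function $c(t)$. Testing with a bump function in $x$ shows that $c$ is smooth. Two integrations give
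\begin{equation}\label{boot}
H^2\theta_x=\int_0^x\Big(Hp(\theta)-24\kappa M\theta-\int_0^yHu\Big)\dd y .
\end{equation}
No affine term appears, since the left-hand side is $O(x^{7/2})$ and the integral is $O(x^4)$ as $x\searrow0$. We apply \eqref{boot} together with all its time derivatives. It shows first that $\partial_t^j\theta_x$ is bounded near $x=0$, and then that $\partial_t^j\theta\in C^1([0,\infty))$.

Suppose that $\partial_t^j\theta\in C^k$ for all $j$, where $k\ge1$. The integrand in \eqref{boot} has the form $y^4\phi_1+y^3\phi_2$ with $\phi_1\in C^{k-1}$ and $\phi_2\in C^k$. Both $x^{-4}\int_0^xy^4\phi_1$ and $x^{-4}\int_0^xy^3\phi_2$ belong to $C^k$. For the first, note that its derivative is $\phi_1(x)-4\int_0^1r^4\phi_1(rx)\dd r$. Hence $\partial_t^j\theta\in C^{k+1}$. By induction, $\theta$ is smooth on $(0,T)\times[0,\infty)$. Formula \eqref{boot} also shows that its derivatives grow at most polynomially in $x$, locally uniformly in $t>0$.

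\emph{Step 4: The contact line.} Fix a nonzero $\chi\ge0$ in $C_c^\infty((1,2))$. Let $\bar u_X$ be the average of $u(t,\cdot)$ with weight $H(x)\chi(x/X)$. We integrate $Hu=-\Pi_x$ by parts and use $\kappa M\lesssim H^2/x^2$ and $|p|\lesssim\omega_tq_t$. This gives
\begin{equation}\label{avg}
|\bar u_X|\lesssim\omega_t(X)\big(H(X)X^{-3}+q_t(X)/X\big).
\end{equation}
Take $X=\ell$, defined by $tH(\ell)=\ell^4$. The right-hand side of \eqref{avg} is then $\lesssim\sigma(b_\ell)\ell/(tb_\ell^2)$. Furthermore, $\int_0^{2\ell}|w_t|\lesssim\sigma(b_\ell)\ell/(tb_\ell)=\sigma(b_\ell)/\ell$. Therefore
\[
|c(t)|\lesssim\frac{\sigma(1+\kappa^2t)}{\sqrt t+\kappa t},
\]
which is integrable at $t=0$. Define $v:=Y^{(0)}(0)+\int_0^tc+\int_0^xw$. Then $v_t=u$, so \eqref{eqv} holds, and $\dot Y_0-6\kappa=c$. Since $w$ is bounded and tends to $w^{(0)}$ in $\mathcal D'$, the function $Y$ is continuous up to $t=0$, with value $Y^{(0)}$.

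\emph{Step 5: Uniqueness.} The scaling $(t,x)\mapsto(\kappa^2t,\kappa x)$ allows us to assume $\kappa\in\{0,1\}$. Let $z:=Y_1-Y_2$ be the difference of two solutions in the stated class. Put $k(t):=c_0d_t$, $\psi:=(1+x)^{-10}$, and
\[
a_0:=H^{1/2}|z|,\qquad a_1:=H^{3/4}|z_x|,\qquad a_2:=H|z_{xx}|,\qquad I_j:=\int a_j^2\psi .
\]
These integrals are finite, $I_0$ and $I_1$ are bounded on bounded time intervals, and $I_0\to0$ as $t\searrow0$. Denote by $\tilde\theta$ and $\tilde p$ the differences of $\theta$ and $p(\theta)$. Then
\[
|\tilde\theta|\lesssim|z_x|,\qquad H\tilde\theta_x=(1+w_1)^{-5}Hz_{xx}+O(ka_1),\qquad H^{1/4}|\tilde p|\lesssim ka_2+k^2a_1 .
\]
Testing \eqref{eqv} with $z\psi$ gives
\[
\tfrac12I_0'=\int(24\kappa M\tilde\theta-H\tilde p)(z\psi)_x-H^2\tilde\theta_x(z\psi)_{xx}.
\]
We have $M\le H^{3/2}$ and $|\psi^{(j)}|\lesssim H^{-j/4}\psi$ for $j\le2$. So Young's inequality yields, with universal constants $c,C>0$,
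\begin{equation}\label{uniq}
I_0'+cI_2\le C(1+k^2)(I_0+I_1).
\end{equation}
In particular, $I_0(t)=O(\sqrt t)$.

Next, Hardy's inequality on $(0,1)$ and the bound $H^{1/2}\lesssim x^2$ on $(1,\infty)$ give $\int x^{-2}H^2z_x^2\psi\lesssim I_1+I_2$. Hence
\[
I_1=-\int z(H^{3/2}z_x\psi)_x\lesssim I_0^{1/2}(I_1+I_2)^{1/2},
\]
so that $I_1\lesssim(I_0I_2)^{1/2}+I_0$. With this, \eqref{uniq} becomes $I_0'\le C(1+c_0^4/t)I_0$. Choose $c_0$ with $Cc_0^4\le\frac14$. Gronwall's lemma gives $I_0(t)\le e^{Ct}(t/t')^{1/4}I_0(t')$, which tends to zero as $t'\searrow0$. Thus $z=0$. Decreasing $\eps$ ensures that the constructed solution lies in the uniqueness class.\qed

\subsection{Proof of Corollary~\ref{cor}}\label{sec:cor}
Suppose $|h^{(0)}/H-1|\le\eta b^{\gamma-3}$. Then $|\int_0^yh^{(0)}-M(y)|\lesssim\eta y^3b^{\gamma-2}$, and so $|Y^{(0)}-x|\lesssim\eta xb^{\gamma-3}$. Hence $w^{(0)}=H/h^{(0)}(Y^{(0)})-1=O(\eta b^{\gamma-3})$.

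(a) Apply Theorem~\ref{th:stab} with $\sigma(r)=\eta r^{\gamma-1}$ and $\beta=\max\{1-\gamma,0\}$. From $h(t,Y)=H/(1+w)$ and $Y-Y_0=x+\int_0^xw$ we get $\Delta(t)\lesssim\sup_x|w|\lesssim\sigma(1+\kappa^2t)$.

(b) Let $\sigma$ be nonincreasing and $\kappa>0$. Then $w(t)$ is integrable in $x$, and the right-hand side of \eqref{avg} tends to zero in $L^1_{\rm loc}([0,\infty))$ as $X\to\infty$. So $v(t,\infty)=a_\infty$ for all $t$, and
\[
\kappa|v(t,0)-a_\infty|\le\kappa\int_0^\infty|w|\lesssim\sigma(1+\kappa^2t).
\]
If $0\not\equiv w^{(0)}=o(x^{-2})$, use $\sigma(r):=\operatorname{ess\,sup}_xb^2|w^{(0)}|\min\{1,(b/r)^{1/2}\}$. This weight is nonincreasing and admissible with $\beta=\frac12$, and it tends to zero.

(c) By scaling, let $\kappa=1$. For $L\ge n\ge1$ take $w^{(0)}=\eta_0b^{-2}\mathbf 1_{\{L/n\le b\le nL\}}$. The function $m=-x^2$ solves \eqref{res} with $f=b^{-2}$ and $p=0$, so $J(t)(b^{-2},0)=b^{-2}$. The two parts of $\eta_0b^{-2}$ that have been cut off are dominated by the weights with
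\[
\sigma(r)=\eta_0\Big(\frac L{nr}\Big)^{1/2}\qquad\text{and}\qquad\sigma(r)=\frac{\eta_0r}{nL},
\]
respectively. Use \eqref{kernel} for these weights, and \eqref{quad} for $\sigma\equiv\eta_0$. This gives
\[
\theta(L,0)=\eta_0\big(1+O(n^{-1/2})+O(\eta_0)\big).
\]
Fix $n$ large. For all small $\eta_0$ we get $\Delta(L)\ge|(1+w(L,0))^{-3}-1|\gtrsim\eta_0$, whereas $|w^{(0)}|\le\eta b^{\gamma-3}$ with $\eta\sim_n\eta_0L^{1-\gamma}$. Thus $\Delta(L)\gtrsim\eta L^{\gamma-1}$.\qed

\subsection{Smooth initial data}
The next lemma applies to the data of Theorem~\ref{th:inst}(b). For these, $Y^{(0)}=x$ near zero and $Y^{(0)}=M^{-1}(M(x)-\text{const})$ for large $x$. In this subsection constants may depend on the datum.

\begin{lemma}\label{lem:smooth}
In Theorem~\ref{th:stab} let $\kappa=1$. Suppose that $w^{(0)}$ is smooth, vanishes near $x=0$, and satisfies $x^j|\partial_x^jw^{(0)}|\lesssim\omega_0$ for $j\le4$. Then $h$ is a classical solution on every $[0,T']$ with $T'<T$.
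\end{lemma}

\begin{proof}
By Step~3 above, only the continuity and boundedness of $h,h_y$ up to $t=0$ remain to be shown. Let $\theta^{(0)}$ correspond to $w^{(0)}$, and put $p^{(0)}:=p(\theta^{(0)})$ and $f^{(0)}:=\cB p^{(0)}-\cA\theta^{(0)}$. Then $|f^{(0)}|\lesssim\omega_0$. Uniqueness in Proposition~\ref{prop:res} gives
\[
\cR_\lambda(\theta^{(0)},p^{(0)})=\theta^{(0)}+\lambda^{-1}\cR_\lambda(f^{(0)},0).
\]
Regarding $\theta^{(0)}$ as constant in time, we deduce
\[
\cT[\theta^{(0)}](t)=J(t)(\theta^{(0)},p^{(0)})=\theta^{(0)}+\int_0^tJ(r)(f^{(0)},0)\dd r .
\]
On a short interval $(0,\tau)$, the function $\theta^{(0)}$ lies in the ball of Step~1, and $\sol{\cT[\theta^{(0)}]-\theta^{(0)}}\lesssim\tau$. As $\cT$ is a contraction, $\sol{\theta-\theta^{(0)}}\lesssim\tau$ on that interval. Hence $|\theta-\theta^{(0)}|+H^{1/4}|\theta_x-\theta^{(0)}_x|\lesssim t^{3/4}$ for small $t$. Since $h=H\rho$ and $h_y=\rho(H\rho)_x$, the claim follows.
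\end{proof}

\section{Instability}\label{sec:inst}

\subsection{The main estimate and proof of Theorem~\ref{th:inst}}
We now work in the moving frame $x=y-6t$. The contact line is $a(t):=Y_0(t)-6t$, and the equation reads
\begin{equation}\label{moving}
h_t+\big(h(h_{xxx}-6)\big)_x=0\qquad\text{for }x>a(t).
\end{equation}
Fix a smooth, positive, nonincreasing function $\Psi$ with $\Psi=1$ on $(-\infty,3]$ and $\Psi=\exp(-x^{1/4})$ for large $x$.

\begin{proposition}\label{prop:inst}
There is $\delta\in(0,1)$ with the following property. Let $0<\mu\le\delta^4$ and $P(x):=x^3+\mu x$. If $h$ is a classical solution on $[0,1]$ with
\begin{equation}\label{hyp}
|a(0)|^5+\int_{a(0)}^\infty\Psi\,\big(h_x(0,x)-P'\big)^2\dd x\le\delta^2\mu^2,
\end{equation}
then $h$ does not stay near the waves.
\end{proposition}

The proof has two parts. The energy keeps $h$ close to $P$. However, $P$ carries a flux of the entropy $h^{2/3}$ towards the contact line, and this entropy must accumulate there.

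\begin{proof}[Proof of Theorem~\ref{th:inst}]
Problem \eqref{tfe} and condition \eqref{near} are invariant under translations and under $h^L(t,y):=L^{-3}h(Lt,Ly)$. We apply Proposition~\ref{prop:inst} to $h^L$.

(a) After a translation, $Q'=3y^2+\mu_0$ with $\mu_0>0$. Take $\mu=\mu_0L^{-2}$. Initially we have $h^L_x-P'=L^{-2}(h^{(0)}_y-Q')(Lx)$ and $a(0)=O(1/L)$. By dominated convergence, the left-hand side of \eqref{hyp} is $o(L^{-4})=o(\mu^2)$ as $L\to\infty$.

(b) Let $\chi_1$ be a smooth monotone function with $\chi_1=0$ on $[0,1]$ and $\chi_1=1$ on $[2,\infty)$. Put
\[
\chi(x):=\chi_1(nx)\big(1-\chi_1(x/n)\big),\qquad\varphi:=(x\chi)'-1 .
\]
Then $\varphi$ is bounded uniformly in $n$ and vanishes on $[2/n,n]$. Fix $n$ such that $\int_0^\infty\Psi\varphi^2\le\delta^2/9$. We have
\[
h^{(0)}_y=3(y+\tfrac13)^2+\tfrac23+\varphi(y/L).
\]
Translate by $\frac13$, rescale, and take $\mu=\frac23L^{-2}$. The left-hand side of \eqref{hyp} is at most $(3L)^{-5}+\delta^2\mu^2/4$, which suffices for large $L$.

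(c) Let $L_j:=2^{-j^2}$ and $\mu_j:=2^{-j^3}$, and define
\[
\phi(y):=\sum_{j\ge j_0}\mu_jL_j^2\,y\chi(y/L_j).
\]
The $k$-th derivative of the $j$-th term is $O_k(\mu_jL_j^{3-k})$, and its quotient by $y^3$ is $O(\mu_j)$. So $\phi$ is smooth, and it is as small as required if $j_0$ is large.

Rescale with $L=L_j$ and take $\mu=\mu_j$. Then $a(0)=0$, and initially
\[
h^L_x-P'=\mu_j\varphi(x)+\sum_{i\ne j}\mu_i(L_i/L_j)^2\,(\varphi+1)(xL_j/L_i).
\]
The terms with $i>j$ add up to $o(\mu_j)$ uniformly in $x$. Those with $i<j$ add up to $O(x^2)$ and are supported in $\{x\gtrsim4^j\}$. Their norm in $L^2(\Psi\dd x)$ is therefore $O(\exp(-c2^{j/2}))=o(\mu_j)$ for some $c>0$. Hence \eqref{hyp} holds for all large $j$. Since $L_j\to0$, this excludes every $T>0$.
\end{proof}

To prove Proposition~\ref{prop:inst}, we assume \eqref{hyp} and \eqref{near} and derive a contradiction for small $\delta$.

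\subsection{The energy estimate}
On $x>a(t)$ put $u:=h-P$, and define
\[
E:=\frac12\int_a^\infty\Psi u_x^2,\qquad D:=\int_a^\infty\Psi hu_{xxx}^2,\qquad\cE:=E+\frac12\int_0^a(P')^2 .
\]

\begin{lemma}\label{lem:energy}
If $\delta$ is small, then $\sup_{[0,1]}(E+|a|^5)+\int_0^1D\dd t\lesssim\delta^2\mu^2$.
\end{lemma}

\begin{proof}
By continuity it suffices to argue on an interval $[0,t_*]$ on which $E+|a|^5\le1$.

\emph{Step 1: Dissipation.} With $j:=hu_{xxx}$, equation \eqref{moving} reads $u_t+j_x=0$. Hence
\[
\partial_t\tfrac12u_x^2+(u_xj)_{xx}-2(u_{xx}j)_x+hu_{xxx}^2=0 .
\]
Multiply by $\Psi$ and by a cut-off at distance $\tau$ from $a(t)$, integrate, and let $\tau\searrow0$. Since $j=O((x-a)^2)$, only the time derivative of the cut-off leaves a boundary term. It is $\frac12\dot a\,u_x(a)^2=\frac12\dot aP'(a)^2$. Thus
\[
\cE'+D=-\int_3^\infty hu_{xxx}(2\Psi'u_{xx}+\Psi''u_x).
\]
We have $u(a)=-P(a)$ and $E\le1$, so $h(t,2)\lesssim1$. By \eqref{near} this gives $\nu(t)\lesssim1$, and therefore $h\sim x^3$ for $x\ge3$. There we also have $|\Psi^{(k)}|\lesssim x^{-3k/4}\Psi$ for $k\le2$. So the right-hand side is at most
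\[
\tfrac14D+C\int_3^\infty\Psi\big(x^{3/2}u_{xx}^2+u_x^2\big).
\]
On intervals of length $x^{3/4}$, both $x$ and $\Psi$ are comparable to constants. Interpolating $u_{xx}$ between $u_x$ and $u_{xxx}$ on such intervals, we arrive at
\begin{equation}\label{en}
\cE'+\tfrac12D\lesssim E .
\end{equation}

\emph{Step 2: Coercivity.} We claim that, with a universal constant $C$,
\begin{equation}\label{coer}
E+|a|^5\lesssim\cE+C\mu^{5/2}.
\end{equation}
For $a\ge0$ this is immediate. For $a=-\alpha<0$ we have
\[
\cE=E-\big(\tfrac9{10}\alpha^5+\mu\alpha^3+\tfrac12\mu^2\alpha\big).
\]
If $\alpha^2\le6\mu$, then the bracket and $\alpha^5$ are both $\lesssim\mu^{5/2}$. If $\alpha^2\ge6\mu$, the bracket is at most $\frac43\alpha^5$. In that case \eqref{near} gives $h(t,2\alpha)\ge\frac12(3\alpha)^3$, so
\[
u(2\alpha)-u(-\alpha)\ge\tfrac92\alpha^3-3\mu\alpha\ge4\alpha^3 .
\]
By the Cauchy--Schwarz inequality, $E\ge\frac83\alpha^5$, and hence $\cE\ge\frac12E$. This proves \eqref{coer}.

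Finally, $\mu^{5/2}\le\delta^2\mu^2$, and $\cE(0)\lesssim\delta^2\mu^2$ by \eqref{hyp} and Young's inequality. Gronwall's lemma applied to \eqref{en} and \eqref{coer} gives the asserted bound on $[0,t_*]$. For small $\delta$ we may therefore take $t_*=1$.
\end{proof}

\subsection{The entropy flux and conclusion}
Let $G:=h^{1/3}$. From $h_{xxx}=6G_x^3+18GG_xG_{xx}+3G^2G_{xxx}$ we obtain
\[
GG_xh_{xxx}=3\big(G^3G_xG_{xx}+G^2G_x^3\big)_x-3G^3G_{xx}^2 .
\]
By \eqref{moving}, $\partial_tG^2=-\frac23(G^2(h_{xxx}-6))_x-\frac23GG_x(h_{xxx}-6)$. Together these give
\begin{equation}\label{ent}
\partial_th^{2/3}+\partial_x\cF[h]=2hG_{xx}^2\ge0,
\end{equation}
where
\[
\cF[h]:=\tfrac23h^{2/3}(h_{xxx}-6)+\tfrac29h^{-1/3}h_xh_{xx}-\tfrac2{27}h^{-4/3}h_x^3-2h^{2/3}.
\]
For $t>0$ the zero extension of $h$ is nonnegative and locally $C^{1,1}$. So $h_x^2/h$ is bounded near the contact line, locally uniformly in $t>0$, and $\cF[h]=O(h^{1/6})$ vanishes there.

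Let $\chi_0$ be smooth, with $\chi_0=1$ on $(-\infty,1]$ and $\chi_0=0$ on $[2,\infty)$. Put $S(t):=\int\chi_0h^{2/3}\dd x$. Then \eqref{ent} yields
\begin{equation}\label{S}
S(1)-S(0)\ge\int_0^1\!\!\int_1^2\chi_0'\,\cF[h]\dd x\dd t .
\end{equation}
We estimate both sides with Lemma~\ref{lem:energy}.

\emph{The left-hand side.} Let $r:=(\delta\mu)^{2/5}$. Then $\mu\le r^2$, and $|a|\le C_1r$ for a universal constant $C_1$. As $u(a)=-P(a)$, we have
\[
|u|\lesssim r^3+\delta\mu\,(x-a)^{1/2}\qquad\text{for }a\le x\le2 .
\]
For $x\le C_1r$ this gives $h\lesssim r^3$. For $C_1r\le x\le2$ it gives $|u|\lesssim\delta\mu x^{1/2}$, and so
\[
|h^{2/3}-P^{2/3}|\le|u|P^{-1/3}\lesssim\delta\mu x^{-1/2}.
\]
Hence $|S(t)-\int_0^2\chi_0P^{2/3}|\lesssim r^3+\delta\mu\lesssim\delta\mu$ for all $t$. In particular, $S(1)-S(0)\lesssim\delta\mu$.

\emph{The right-hand side.} On $(1,2)$ we have $h\sim1$ and $\|u\|_{H^1}\lesssim\delta\mu$. By interpolation, $\|u\|_{H^3}\lesssim\delta\mu+\sqrt D$. The flux is affine in $h_{xx}$ and $h_{xxx}$, and cubic in $h_x$. Using $\|u_x\|_{L^2}\lesssim1$ for the terms $u_xu_{xx}$, $u_x^2$, and $u_x^3$, we get
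\[
\|\cF[h]-\cF[P]\|_{L^1(1,2)}\lesssim\|u\|_{H^3(1,2)}\lesssim\delta\mu+\sqrt D .
\]
For $P$ on $[1,2]$, the first term of $\cF$ vanishes. Up to $O(\mu^2)$, the other three equal $4x^2$, $-2x^2+\frac23\mu$, and $-2x^2-\frac43\mu$. Therefore
\[
\cF[P]=-\tfrac23\mu+O(\mu^2).
\]
Since $\int\chi_0'=-1$ and $\int_0^1\sqrt D\dd t\lesssim\delta\mu$, the right-hand side of \eqref{S} is at least $\frac23\mu-C\delta\mu$.

Thus \eqref{S} implies $\frac23\mu\lesssim\delta\mu$, which is false for small $\delta$. This proves Proposition~\ref{prop:inst}.\qed

\begin{thebibliography}{99}
\bibitem{A} S.~B. Angenent, Nonlinear analytic semiflows, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 115 (1990), 91--107.
\bibitem{BBD} E.~Beretta, M.~Bertsch, and R.~Dal Passo, Nonnegative solutions of a fourth-order nonlinear degenerate parabolic equation, \emph{Arch. Rational Mech. Anal.} 129 (1995), 175--200.
\bibitem{BP} A.~L. Bertozzi and M.~Pugh, The lubrication approximation for thin viscous films: regularity and long-time behavior of weak solutions, \emph{Comm. Pure Appl. Math.} 49 (1996), 85--123.
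\bibitem{BKL} J.~F. Blowey, J.~R. King, and S.~Langdon, Small- and waiting-time behavior of the thin-film equation, \emph{SIAM J. Appl. Math.} 67 (2007), 1776--1807.
\bibitem{BGKO} B.~Bringmann, L.~Giacomelli, H.~Kn\"upfer, and F.~Otto, Corrigendum to \cite{GKO}, \emph{J. Differential Equations} 261 (2016), 1622--1635.
\bibitem{D} E.~B. Davies, Uniformly elliptic operators with measurable coefficients, \emph{J. Funct. Anal.} 132 (1995), 141--169.
\bibitem{F} J.~Fischer, Behaviour of free boundaries in thin-film flow: the regime of strong slippage and the regime of very weak slippage, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 33 (2016), 1301--1327.
\bibitem{GKO} L.~Giacomelli, H.~Kn\"upfer, and F.~Otto, Smooth zero-contact-angle solutions to a thin-film equation around the steady state, \emph{J. Differential Equations} 245 (2008), 1454--1506.
\bibitem{G} M.~V. Gnann, Well-posedness and self-similar asymptotics for a thin-film equation, \emph{SIAM J. Math. Anal.} 47 (2015), 2868--2902.
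\bibitem{GI} M.~V. Gnann and S.~Ibrahim, Well-posedness and stability of the self-similar profile for a thin-film equation with gravity, arXiv:2602.16549.
\bibitem{GIM} M.~V. Gnann, S.~Ibrahim, and N.~Masmoudi, Stability of receding traveling waves for a fourth order degenerate parabolic free boundary problem, \emph{Adv. Math.} 347 (2019), 1173--1243; arXiv:1704.06596.
\bibitem{GW} M.~V. Gnann and A.~C. Wisse, Classical solutions to the thin-film equation with general mobility in the perfect-wetting regime, arXiv:2310.20400.
\bibitem{J} D.~John, On uniqueness of weak solutions for the thin-film equation, \emph{J. Differential Equations} 259 (2015), 4122--4171.
\bibitem{KL} H.~Koch and T.~Lamm, Geometric flows with rough initial data, \emph{Asian J. Math.} 16 (2012), 209--235.
\bibitem{L} A.~Lunardi, \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser, Basel, 1995.
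\bibitem{MMT} M.~Majdoub, N.~Masmoudi, and S.~Tayachi, Relaxation to equilibrium in the one-dimensional thin-film equation with partial wetting, arXiv:2007.10475.
\bibitem{S} C.~Seis, The thin-film equation close to self-similarity, \emph{Anal. PDE} 11 (2018), 1303--1342.
\end{thebibliography}
\end{document}
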